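\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,braket,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mpp}{\mathfrak{p}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sc}{Sc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title{Interacting Universes of Every Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

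\begin{abstract}
Shokrian Zini, Brown and Freedman found numerically that local minima of a unitarily invariant functional $F_{24}$, defined on pairs (metric on $\su(n)$, initial state), can select a tensor factorization respected by both. Their evidence covers $\C^4$ and $\C^8$, and on $\C^8$ it stops at $\C^2\otimes\C^4$. We prove that in every dimension $n\ge4$, for large $k$ and small source coupling $k_J$, the functional has local minima respecting a complete factorization. The state is exactly a product, and the metric is within $O(k_J^2)$ of one whose principal axes are all products.

We then add a scalar curvature term, whose coefficient may be as small as $O(1/N)$. For every $N\ge14$ the resulting functional on $\C^{2^N}$ has a local minimum whose cheapest directions are exactly the one-body operators of $N$ qubits. The source then selects the product states of these same qubits, and entanglement grows slowly. Without the curvature term, metrics of this type are unstable as soon as $N\ge3$.
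\end{abstract}

\tableofcontents

\section{Introduction}

A Hilbert space does not come divided into parts. Yet our universe has parts, its Hamiltonian respects them, and it began in a state with little entanglement between them. Could all three facts come from minimizing one function that makes no mention of parts?

Freedman and Shokrian Zini \cite{I,II,III} proposed a toy model for the Hamiltonian side of this question. A metric $g$ on $\su(n)$ defines a Gaussian ensemble of Hamiltonians, and $g$ is chosen by minimizing an invariant functional. Their numerical minima often \emph{know about qubits} (are \textbf{kaq}). With Brown \cite{SIU} they added the initial state as a source. They found minima at which the metric and the state approximately know about the same factors (are \textbf{skaq}). These were $4=2\times2$ and $8=2\times4$, while $8=2\times2\times2$ met marked resistance. The computations could not go past $n=8$, and they asked for an analytic treatment.

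Two other pieces of earlier work frame the problem. Prudhoe, Kumar and Shandera \cite{PKS} constructed \textbf{kaq} critical points of curvature functionals on $\su(4)$, extending those of Jensen \cite{Jensen}, and found most of them to be saddles. The searches in \cite{I,III} for qubit \emph{penalty metrics} \cite{Nielsen}, which make few-body terms cheap, were unsuccessful, although \cite{III} found approximate fermionic analogues. We know of no earlier proof that these functionals have \textbf{kaq} local minima in large dimension. Symmetry readily gives critical points. The difficulty is stability against all of the roughly $n^4/2$ variations of the metric.

Our approach is to let the expansion parameter $1/k$ tend to zero. A metric that is cheap on a subalgebra then makes $\su(n)$ look like an In\"on\"u--Wigner contraction \cite{IW}, and there the whole Hessian can be written with Casimir operators. Several of the tools are borrowed. Varying the bracket instead of the metric is standard for homogeneous spaces \cite{Lauret}, as is following scalar curvature to infinity along a subalgebra \cite{PZ}. We use symmetric criticality \cite{Palais}. The quantity that will select the state is the purity relative to a subalgebra, whose maximizers were identified in \cite{BKOV}.

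\subsection{Definition of the functional family}
Put $d=n^2-1$ and $\langle X,Y\rangle=-2n\tr XY$, the negative of the Killing form. Norms of tensors are Hilbert--Schmidt norms. Let $\cM$ be the space of metrics on $\su(n)$ of determinant one. Given $g\in\cM$, a $g$-orthonormal basis $E_a$ and a unit vector $\psi$, set
\[
C_{abc}=g([E_a,E_b],E_c),\qquad j_a=\langle\bJ,E_a\rangle,\qquad \bJ=i\big(\ket\psi\bra\psi-\tfrac1n\big).
\]
Let $y_1,y_2,y_3$ be independent standard Gaussian vectors. The functional of \cite{SIU} consists of the second and fourth order terms of a perturbed Gaussian integral:
\[
F_{24}=\frac1{4!}\E\,\mathcal S^4-\frac k{2!}\E\,\mathcal S^2,\qquad
\mathcal S=\sum C_{abc}y_1^ay_2^by_3^c+k_J\,j\cdot(y_1+y_2+y_3).
\]
We normalize $k>0$ as in \cite{II}. Rescaling the Killing form or $\bJ$, or attaching a power of $k$ to each edge of a diagram, only reparametrizes $(k,k_J)$ and rescales $F_{24}$. The constraints $\det g=1$ and $\|\psi\|=1$ are imposed exactly.

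The diagrams that occur are built from
\begin{gather*}
\Theta=\sum C_{abc}^2,\qquad (M_1)_{aa'}=\sum C_{abc}C_{a'bc},\qquad (M_3)_{cc'}=\sum C_{abc}C_{abc'},\\
T=\sum C_{abc}C_{ab'c'}C_{a'bc'}C_{a'b'c},\qquad Q=2|M_1|^2+|M_3|^2+T .
\end{gather*}
Thus $\Theta$ is the theta diagram, and $Q$ collects the tincans and the tetrahedron. Of the $27$ Wick pairings of four cubic vertices, three give $\Theta^2$ and the rest give $6Q$. Terms odd in $k_J$ vanish, by parity or because $\sum C_{abc}j_aj_bj_c=0$.

The other functional considered in \cite{I} is the scalar curvature
\[
\Sc=\tfrac12\Theta_K-\tfrac14\Theta,\qquad \Theta_K=-\sum C_{abc}C_{acb}=\tr g^{-1}.
\]
We study the family $F^\tau=F_{24}-\tau k\Sc$, so that $F^0=F_{24}$. Explicitly,
\begin{equation}\label{eq:F}
\begin{split}
4F^\tau={}&\tfrac12\Theta^2+Q-(2-\tau)k\Theta-2\tau k\Theta_K\\
&+k_J^2\big[3(\Theta-2k)|j|^2+2j^T(2M_1+M_3)j\big]+\tfrac92k_J^4|j|^4 .
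\end{split}
\end{equation}
Each $F^\tau$ is invariant under $\mathrm U(n)$, and none refers to a tensor product.

\subsection{Definition of \textbf{skaq}}
Following \cite{SIU}, a pair $(g,\psi)$ is \textbf{skaq} for $n=p_1\cdots p_l$ if $g$ is not ad-invariant and there is an identification $\C^n\cong\C^{p_1}\otimes\dots\otimes\C^{p_l}$ with two properties. First, $\psi$ is a product vector. Second, $g$ has a complete set of principal axes which, up to the factor $i$, are products of Hermitian operators. The condition on $g$ alone is \textbf{kaq}. The numerical tests in \cite{SIU} allow a tolerance in both $g$ and $\psi$. We need one only in $g$.

\begin{dfn}
A pair $(g,\psi)$ is $\varepsilon$-\textbf{skaq} if there is a metric $g_0$ such that $(g_0,\psi)$ is \textbf{skaq} and $e^{-\varepsilon}g_0\le g\le e^{\varepsilon}g_0$.
\end{dfn}

\section{Summary of results}

All local minima below are taken with respect to arbitrary variations of the metric and the state. \emph{Strict} means strict up to the action of $\mathrm U(n)$. Our first result concerns the original functional.

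\begin{thm}\label{thm:all}
Let $n\ge4$. There are $k_0,\eta_0,C>0$, depending only on $n$, with the following property. For $k\ge k_0$ and $0<k_J^2\le\eta_0$, the functional $F_{24}$ has a strict local minimum $(g,\psi)$ that is $Ck_J^2$-\textbf{skaq} for every factorization of $n$.

The comparison metric $g_0$ is exactly \textbf{kaq} and is a strict local minimum of $F_{24}$ at $k_J=0$. It has two eigenspaces, the cheaper of which is $\mathfrak{so}(n)$.
\end{thm}

In particular $8=2\times2\times2$ does occur, as does the full splitting of every $2^N$. For $n=4$, the magic basis \cite{HW} identifies $\mathfrak{so}(4)$ with the one-body operators of two qubits, so the metric singles out its qubits. For larger $n$ it is compatible with many tensor structures and singles out none. Our second result removes this ambiguity.

\begin{thm}\label{thm:qubits}
For every $c>2$ there is an $N_0(c)$, and one may take $N_0(4)=14$, such that the following holds. Let $n=2^N$ with $N\ge N_0(c)$, and let $c/N\le\tau\le2$. There are $k_0,\eta_0,C>0$, depending only on $N$ and $\tau$, such that for $k\ge k_0$:
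\begin{enumerate}
\item At $k_J=0$, $F^\tau$ has a strict local minimum $g_0$ that is diagonal in the Pauli words. Its eigenvalue $g^{(\ell)}$ on a word depends only on the weight $\ell$ of the word, and
\[
g^{(\ell)}\ge (k/C)\,g^{(1)}\qquad(2\le\ell\le N).
\]
\item For $0<k_J^2\le\eta_0$, $F^\tau$ has a strict local minimum $(g,\psi)$ with
\[
\psi=\ket{0\cdots0},\qquad e^{-Ck_J^2}g_0\le g\le e^{Ck_J^2}g_0 .
\]
\item There is a $\mathrm U(n)$-invariant neighborhood $\mathcal U$ of $g_0$ such that, for these $k_J$, the minimizers of $F^\tau$ on $\mathcal U\times S^{2n-1}$ are exactly the $\mathrm U(n)$-translates of $(g,\psi)$.
\end{enumerate}
\end{thm}

The cheapest eigenspace of $g_0$ is $\su(2)^{\oplus N}$, and its simple ideals determine the qubits up to relabeling. In (3) the state ranges over the whole sphere. So once the metric has chosen its qubits, the optimal state is a product in those qubits, a condition of complex codimension $2^N-N-1$.

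This has the consequence for the arrow of time that motivated \cite{SIU}.

\begin{cor}\label{cor:slow}
Let $(g,\psi)$ be as in Theorem \ref{thm:qubits}(2). Draw a traceless Hamiltonian $H$ with density proportional to $e^{-\beta g(iH,iH)}$, choosing the unit of time so that $\E\tr H^2=1$. Let $H_1$ be its one-body part. Then $H\ne H_1$ almost surely, but for a constant $C'$ depending only on $N$ and $\tau$,
\[
\E\,\big\|e^{-itH}\psi-e^{-itH_1}\psi\big\|^2\le C't^2/k .
\]
Thus the state stays close to a product state for times $t\ll\sqrt k$.
\end{cor}

Finally, the curvature term is needed for minima of this shape. The obstruction begins at three qubits, which is where the resistance in \cite{SIU} was seen.

\begin{prop}\label{prop:resist}
Let $N\ge3$ and $k_J=0$. There is no sequence of local minima of $F_{24}$, for any values of $k$, that are Pauli-diagonal with eigenvalues $g^{(\ell)}$ depending only on weight, and for which $g^{(2)}/g^{(1)}\to\infty$ while the ratios $g^{(\ell)}/g^{(\ell')}$, $\ell,\ell'\ge2$, stay bounded.
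\end{prop}

\section{Loss functions near a subalgebra}

\subsection{Two subalgebras}
We treat two orthogonal decompositions $\su(n)=\ml\oplus\mpp$ together. In each, $\ml$ is the Lie algebra of a connected group $L$, contained in a slightly larger group $\hat L$.
\begin{itemize}
\item[(O)] $L=\mathrm{SO}(n)$ and $\hat L=\mathrm O(n)$, with $n\ge4$. Here $\mpp$ is $i$ times the real symmetric traceless matrices.
\item[(Q)] $L=\mathrm{SU}(2)^{\otimes N}$ with $N\ge3$, and $\hat L$ also contains the qubit permutations. Here $\mpp=\bigoplus_{|S|\ge2}\mpp_S$, where $\mpp_S$ is spanned by the Pauli words with support $S$.
\end{itemize}
In both cases every $\hat L$-invariant symmetric form on $\ml$ is scalar. Also, $\mpp$ is a sum of pairwise inequivalent nontrivial irreducible $L$-modules, none of which occurs in $\ml$.

Let $e_1,\dots,e_D$ be an orthonormal basis of $\ml$, with totally antisymmetric structure constants $c_{abc}$, and let $R_a=\ad e_a|_\mpp$. We write $\omega$ for the Casimir operator $-\sum e_a^2$ on any module. It is nonnegative, and its kernel is the space of invariants. On $\ml$ it is a scalar $\kappa$, and on $\mpp$ we call it $\rho$:
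\[
\text{(O)}\quad \kappa=\tfrac12-\tfrac1n,\quad\rho=\tfrac12;\qquad\qquad
\text{(Q)}\quad \kappa=4^{1-N},\quad\rho|_{\mpp_S}=|S|\kappa .
\]
Invariance and the Killing normalization give
\begin{equation}\label{eq:iota}
\tr R_a^TR_b=\iota\delta_{ab},\qquad \tr\rho R_a^TR_b=\iota m\delta_{ab},
\end{equation}
where $\iota=1-\kappa$ and $m=\tr\rho^2/\tr\rho$.

\subsection{Coordinates at large $k$}
We describe a metric by the following data:
\begin{itemize}
\item a number $s>0$, and a traceless symmetric operator $u$ on $\ml$;
\item a traceless $L$-invariant symmetric operator $q$ on $\mpp$ (these form a space $\mathcal T$, which is zero in case (O));
\item a symmetric operator $v$ on $\mpp$, orthogonal to all $L$-invariant ones;
\item a map $w:\ml\to\mpp$, $e_a\mapsto w_a$, in the space $\mathcal W=\{w:\sum R_aw_a=0\}$.
\end{itemize}
Put $\alpha=d/(d-D)>1$, $\delta=k^{-\alpha/2}$ and $\epsilon=\delta s^{-\alpha/2}$. Define
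\begin{equation}\label{eq:chart}
g^{-1}=ks\,\Lambda\Phi\Phi^T\Lambda,\qquad
\Lambda=\begin{pmatrix}1&0\\0&\epsilon e^{q/2}\end{pmatrix},\qquad
\Phi=\begin{pmatrix}1&0\\w&1\end{pmatrix}\begin{pmatrix}e^{u/2}&0\\0&e^{v/2}\end{pmatrix}.
\end{equation}
Then $\det g=1$. The restriction on $w$ only removes the directions of conjugation.

\begin{lem}\label{lem:slice}
Let the coordinates range over a bounded open set, with $s$ bounded away from $0$ and $v$ small. For large $k$, the $\mathrm U(n)$-conjugates of the metrics \eqref{eq:chart} form an open subset of $\cM$.
\end{lem}

\begin{proof}
Write $P=g^{-1}$ in blocks. Then $P_{\ml\ml}=kse^u$ and $P_{\mpp\ml}P_{\ml\ml}^{-1}=\epsilon e^{q/2}w$, and the Schur complement is $ks\epsilon^2e^{q/2}e^ve^{q/2}$. So \eqref{eq:chart} gives local coordinates on the submanifold $\{P_{\mpp\ml}P_{\ml\ml}^{-1}\in\mathcal W\}$ of $\cM$.

Conjugation in the direction $f\in\mpp$ changes $P$ by $[\ad f,P]$. All blocks of $P/k$ other than $P_{\ml\ml}/k$ are $O(\epsilon)$. Hence $P_{\mpp\ml}P_{\ml\ml}^{-1}$ changes by the map $e_a\mapsto-R_af+O(\epsilon|f|)$. The maps $e_a\mapsto R_af$ form the orthogonal complement of $\mathcal W$, so the orbits are transverse to the submanifold.
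\end{proof}

For a bracket $\mu$ write $\Phi\cdot\mu=\Phi^{-1}\mu(\Phi\,\cdot,\Phi\,\cdot)$. Let $\mu_{\epsilon,q}=\Lambda\cdot[\ ,\ ]$. In the $g$-orthonormal frame $\sqrt{ks}\,\Lambda\Phi$ we have
\[
C=\sqrt{ks}\;\Phi\cdot\mu_{\epsilon,q},\qquad j=\sqrt{ks}\;\Phi^T\Lambda\bJ .
\]
The components $\ml\times\ml\to\ml$ and $\ml\times\mpp\to\mpp$ of $\mu_{\epsilon,q}$ do not depend on $\epsilon$ or $q$. The components $\mpp\times\mpp\to\mpp$ and $\mpp\times\mpp\to\ml$ carry factors $\epsilon$ and $\epsilon^2$. At $\epsilon=0$ we obtain the bracket $\mu_0$ of $\ml\ltimes\mpp$, with $\mpp$ abelian.

Set $z=(s,u,v,w)$ and $\eta=k_J^2$. By \eqref{eq:F}, the function
\[
\cF(z,q,\psi;\delta,\eta)=4F^\tau/k^2,\qquad \psi\in\C P^{n-1},
\]
has the following properties.
\begin{itemize}
\item[(P1)] It extends real-analytically across $\delta=0$ and $\eta=0$.
\item[(P2)] It is invariant under $\hat L$. It is also invariant under $(\delta,w)\mapsto(-\delta,-w)$, which only changes the signs of the frame vectors in $\mpp$.
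\item[(P3)] It does not depend on $q$ when $\delta=0$, nor on $\psi$ when $\eta=0$.
\end{itemize}

\subsection{The second variation}
All the diagrams at $w=0$ come from one computation.

\begin{lem}\label{lem:rep}
Let $R$ be an orthogonal representation of $\ml$, with Casimir $\rho$, that satisfies \eqref{eq:iota} for some $\iota$ and $m$. Let $u$ be traceless symmetric on $\ml$, and let $v$ be any symmetric operator on the representation space. Put
\begin{gather*}
\tilde R_a=\sum_b(e^{u/2})_{ab}\,e^{-v/2}R_be^{v/2},\qquad \Gamma u=\sum u_{ab}R_a^TR_b,\qquad (N_0)_{ab}=\tr\tilde R_a^T\tilde R_b,\\
N_+=\sum\tilde R_a^T\tilde R_a,\qquad N_-=\sum\tilde R_a\tilde R_a^T,\qquad T_R=\sum\tr(\tilde R_a\tilde R_b^T\tilde R_a\tilde R_b^T).
\end{gather*}
Then $N_0=\iota(1+u)$ to first order in $(u,v)$. To second order,
\begin{align*}
\tr N_0&=\iota D+\tfrac\iota2|u|^2+\tfrac12\langle v,\omega v\rangle,\\
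|N_\pm|^2&=\iota m(D+|u|^2)+\langle\rho v,\omega v\rangle+|\Gamma u\pm\tfrac12\omega v|^2+\tfrac14|[\rho,v]|^2,\\
T_R&=\iota(m-\tfrac\kappa2)D+\iota\langle u,(m-\kappa+\tfrac\omega4)u\rangle+|\Gamma u|^2+\tfrac12\langle(\omega-\kappa)v,\omega v\rangle+\tfrac12|[\rho,v]|^2 .
\end{align*}
\end{lem}

\begin{proof}
Write $U=e^u$, $V=e^v$, $\bar\rho v=\frac12(\rho v+v\rho)$ and $\Pi v=\sum R_avR_a^T$. Expanding $\omega v=-\sum[R_a,[R_a,v]]$ gives $\Pi=\bar\rho-\omega/2$. We also use
\[
\tr\rho^2v^2=|\bar\rho v|^2+\tfrac14|[\rho,v]|^2,\qquad \tr\rho v\rho v=|\bar\rho v|^2-\tfrac14|[\rho,v]|^2 .
\]

We have $N_0=U^{1/2}\big(\tr R_a^TV^{-1}R_bV\big)U^{1/2}$. The term linear in $v$ of the middle factor is $\tr v[R_a,R_b]=0$. Its quadratic term has trace $\langle v,(\bar\rho-\Pi)v\rangle$. This gives both claims about $N_0$.

Next, $N_+=V^{1/2}\big(\sum U_{ab}R_a^TV^{-1}R_b\big)V^{1/2}$. Its linear part is $\Gamma u+\frac12\omega v$, which is orthogonal to $\rho$. Pairing its quadratic part with $2\rho$ gives
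\[
\iota m|u|^2+\tfrac32\tr\rho^2v^2+\tfrac12\tr\rho v\rho v-2\langle\bar\rho v,\Pi v\rangle .
\]
The mixed terms cancel here because $\rho$ commutes with each $R_a$. This proves the formula for $N_+$, and $N_-$ follows on replacing $v$ by $-v$.

Finally,
\[
T_R=\sum U_{aa'}U_{bb'}\tr(R_aVR_bV^{-1}R_{a'}VR_{b'}V^{-1}).
\]
The commutation relations and the skewness of the $R_a$ give
\[
\sum_bR_bR_aR_b=-(\rho-\tfrac\kappa2)R_a,\qquad \sum_{a,b}R_bR_avR_bR_a=\Pi(\Pi-\tfrac\kappa2)v,\qquad \tr R_aR_bR_c=-\tfrac\iota2c_{abc}.
\]
A single insertion of $v$, with or without one of $u$, has the same value in all four positions. The signs alternate, so these terms cancel. The term linear in $u$ vanishes because $\tr u=0$.

Two insertions of $v$, in equal, adjacent or opposite positions, give
\[
2\tr\rho(\rho-\tfrac\kappa2)v^2-4\langle(\bar\rho-\tfrac\kappa2)v,\Pi v\rangle+2\langle v,\Pi(\Pi-\tfrac\kappa2)v\rangle .
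\]
Substituting $\Pi=\bar\rho-\omega/2$ yields the stated $v$ terms. Two insertions of $u$ in the same factor $U$ give $\iota(m-\frac\kappa2)|u|^2$. For one insertion in each, commute $R_b$ past $R_{a'}$ to get
\[
\sum u_{aa'}u_{bb'}\tr R_aR_bR_{a'}R_{b'}=|\Gamma u|^2-\tfrac\iota2\langle u,(\kappa-\tfrac\omega2)u\rangle .\qedhere
\]
\end{proof}

The lemma also applies to the adjoint representation of $\ml$, with $v=u$. There $\iota=m=\rho=\kappa$ and $\Gamma u=(\kappa-\omega/2)u$. We mark this case by ``ad''. The bracket $\Phi\cdot\mu_0$ with $w=0$ has
\begin{equation}\label{eq:blocks}
M_1=(N_0^{\ad}+N_0)\oplus N_+,\qquad M_3=N_-^{\ad}\oplus2N_-,\qquad T=T_{\ad}+2T_R,
\end{equation}
and $\Theta=\tr N_0^{\ad}+2\tr N_0$. For $T$, note that the grading of $\mu_0$ forces opposite edges of the tetrahedron to lie in the same summand, $\ml$ or $\mpp$. The Killing form of $\mu_0$ is $-\langle\,,\rangle$ on $\ml$ and vanishes against $\mpp$, so $\Theta_K=\tr e^u$ for every $v$ and $w$.

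At $\mu_0$ itself these formulas give
\[
\Theta_0=(2-\kappa)D,\qquad Q_0=\big(2+\tfrac32\kappa^2+8\iota m-\iota\kappa\big)D .
\]
For $0\le\tau\le2$ define
\begin{equation}\label{eq:const}
\lambda=\frac{2Q_0}{\Theta_0}=2+\frac{16\iota m+5\kappa^2}{2-\kappa},\qquad
k_*=\frac{\Theta_0+\lambda}{2+\tau\kappa/(2-\kappa)},
\end{equation}
\begin{equation}\label{eq:AB}
A=\Theta_0-(2-\tau)k_*,\qquad B=2\tau k_*=(2-\kappa)(A+\lambda).
\end{equation}
At $\delta=\eta=0$ we have
\[
\cF=s^2\big(\tfrac12\Theta^2+Q\big)-s\big((2-\tau)\Theta+2\tau\Theta_K\big),
\]
with the diagrams evaluated on $\Phi\cdot\mu_0$. For $\Phi=1$ this is minimized at $s_0=1/k_*$. At that value of $s$ it equals $s_0^2\cL$, where
\[
\cL=\tfrac12\Theta^2+Q-(2-\tau)k_*\Theta-2\tau k_*\Theta_K .
\]

\begin{prop}\label{prop:hess}
On $\Phi\cdot\mu_0$, none of $\Theta,Q,\Theta_K$ has a term linear in $(u,v,w)$. With $y=\rho+\omega$ acting on $\mathcal W$, the quadratic part of $\cL$ is
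\begin{equation}\label{eq:hess}
\begin{split}
\cL_2={}&\Big\langle u,\big[2-\kappa+\tfrac52\kappa^2+\big(\tfrac52-\tfrac{11}4\kappa+\tfrac A2\big)\omega+\tfrac74\omega^2\big]u\Big\rangle+8|\Gamma u|^2-2\langle\Gamma u,\omega v\rangle\\
&+\big\langle(2-\kappa+A+6\rho+\tfrac52\omega)v,\omega v\big\rangle+\tfrac52|[\rho,v]|^2\\
&+\big\langle w,[(4-2\kappa+A-14\rho)y+5y^2+24\rho^2]w\big\rangle .
\end{split}
\end{equation}
\end{prop}

\begin{proof}
The diagrams are even in $w$, so $w$ decouples from $(u,v)$ to second order. Lemma \ref{lem:rep} shows that there are no linear terms. Hence $\cL_2=Q_2+A\Theta_2-\frac B2|u|^2$, where the subscript denotes the quadratic part.

\emph{The variables $u$ and $v$.} By \eqref{eq:blocks} and Lemma \ref{lem:rep},
\[
\Theta_2=\langle u,(1-\tfrac\kappa2+\tfrac\omega2)u\rangle+\langle v,\omega v\rangle .
\]
The contributions to $Q_2$ are:
\begin{align*}
2|N_0^{\ad}+N_0|^2:&\quad\langle u,(4+2\omega)u\rangle+2\langle v,\omega v\rangle,\\
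2|N_+|^2+4|N_-|^2:&\quad6\iota m|u|^2+6|\Gamma u|^2-2\langle\Gamma u,\omega v\rangle+\langle(6\rho+\tfrac32\omega)v,\omega v\rangle+\tfrac32|[\rho,v]|^2,\\
|N_-^{\ad}|^2+T_{\ad}:&\quad\langle u,(3\kappa^2-\tfrac94\kappa\omega+\tfrac74\omega^2)u\rangle,\\
2T_R:&\quad\iota\langle u,(2m-2\kappa+\tfrac\omega2)u\rangle+2|\Gamma u|^2+\langle(\omega-\kappa)v,\omega v\rangle+|[\rho,v]|^2 .
\end{align*}
Add these, and use $B/2=A(1-\kappa/2)+Q_0/D$ from \eqref{eq:AB}. The terms in $m$ cancel, leaving the first two lines of \eqref{eq:hess}.

\emph{The variable $w$.} For $u=v=0$, the bracket $\Phi\cdot\mu_0$ differs from $\mu_0$ only by a component $\ml\times\ml\to\mpp$, namely
\[
\Omega_{ab}=R_aw_b-R_bw_a-\sum_cc_{abc}w_c .
\]
The map $w\mapsto\Omega$ is equivariant. We may therefore work in a joint eigenspace of $\rho$ and $\omega$, and treat both as numbers. Put
\[
\xi_a=\sum_bR_b\Omega_{ab},\qquad \chi_c=\sum_{a,b}c_{abc}\Omega_{ab},\qquad \zeta=\sum c_{bb'e}\langle\Omega_{ab'},R_e\Omega_{ab}\rangle .
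\]
The off-diagonal blocks of $M_1$ and $M_3$ are $\xi$ and $\chi$. So $\Theta_2=|\Omega|^2$, and
\[
(2|M_1|^2+|M_3|^2)_2=4|\Omega|^2+4|\xi|^2+4\rho|\Omega|^2+2|\chi|^2 .
\]

Contract the Jacobi identity $c_{abe}c_{a'b'e}=c_{aa'e}c_{bb'e}+c_{ab'e}c_{a'be}$, summed over $e$, with $\langle\Omega_{ab},\Omega_{a'b'}\rangle$. By antisymmetry the two terms on the right contribute equally, so each gives $\frac12|\chi|^2$.

In $T_2$, two of the four vertices are $\Omega$. The two pairs of vertices that share a third index each give $\frac12|\chi|^2$, as just computed. Each of the other four pairs gives
\[
\sum\langle R_b\Omega_{ab'},R_{b'}\Omega_{ab}\rangle=|\xi|^2-\zeta .
\]
Expanding the Casimir on $\ml\otimes\ml\otimes\mpp$ gives $\omega|\Omega|^2=(2\kappa+\rho)|\Omega|^2-|\chi|^2-4\zeta$. Eliminating $\zeta$, we get
\[
Q_2=(4-2\kappa+3\rho+\omega)|\Omega|^2+8|\xi|^2+4|\chi|^2 .
\]

It remains to express this in $w$. Commuting $R_b$ past $R_a$ gives $\xi_a=\rho w_a+R_a\sum_bR_bw_b=\rho w_a$. Expanding the Casimir on $\ml\otimes\mpp$ gives $2\sum c_{abc}R_aw_b=(\kappa+\rho-\omega)w_c$, so $\chi=(\rho-\omega)w$. Then $|\Omega|^2=\langle w,2\xi-\chi\rangle=y|w|^2$. Substitution gives the last line of \eqref{eq:hess}.
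\end{proof}

\section{\textbf{skaq}ness of the solutions}

We minimize in three stages. The variables $z$ are fixed at leading order, the variables $q$ at order $\delta^2$, and the state at order $\eta$.

\subsection{Stability of the limit}

\begin{lem}\label{lem:pos}
At $\delta=\eta=0$, the point $z_0=(s_0,0,0,0)$ is a nondegenerate local minimum of $\cF$ in $z$. This holds in case \textup{(O)} when $\tau=0$, and in case \textup{(Q)} whenever $A\ge0$.
\end{lem}

\begin{proof}
We have $\partial_s^2\cF=\Theta_0^2+2Q_0>0$, and the mixed derivatives involving $s$ vanish by Proposition \ref{prop:hess}. So it suffices to show that $\cL_2$ is positive definite. Use
\[
8|\Gamma u|^2-2\langle\Gamma u,\omega v\rangle\ge-\tfrac18|\omega v|^2,\qquad 5y^2+24\rho^2\ge21\rho y .
\]
The operators $\rho$ and $\omega$ commute, $y>0$, and $\omega>0$ on the allowed $v$. It is therefore enough that three quantities be positive on the spectra for $u$, $v$ and $w$ respectively:
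\[
2-\kappa+\tfrac52\kappa^2+\big(\tfrac52-\tfrac{11}4\kappa+\tfrac A2\big)\omega+\tfrac74\omega^2,\qquad
2-\kappa+A+6\rho+\tfrac{19}8\omega,\qquad 4-2\kappa+A+7\rho .
\]
In case (Q) with $A\ge0$ this is immediate, since $\kappa\le\frac1{16}$.

In case (O) with $\tau=0$ we have $A=-\lambda$ and $\lambda+\kappa=\frac{12}{2-\kappa}-4\kappa$. This convex function equals $6$ at $\kappa=0$ and at $\kappa=\frac12$. Hence $A\ge\kappa-6$. The first quantity is then at least $\frac32-\frac{13}8\omega+\frac74\omega^2>0$, and the third is at least $\frac32-\kappa>0$.

For the second, recall that $\operatorname{Sym}^2\mpp$ consists of traceless tensors of Young shapes $(4)$, $(2,2)$, $(2)$ and $\emptyset$. On the shape $(\nu_i)$ the Casimir is $\frac1{4n}\sum\nu_i(\nu_i+n-2i)$. Its values are thus $1+\frac2n$, $1-\frac1n$, $\frac12$ and $0$. So $\omega\ge\frac12$ on the allowed $v$, and the second quantity is at least $-1+\frac{19}{16}>0$.
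\end{proof}

\subsection{The interaction strengths}
In case (Q) the directions $q$ are flat in the limit. To see how they are lifted, define $W$ by
\[
\cL(\mu_{\epsilon,q})=\cL(\mu_0)+\epsilon^2W(q)+O(\epsilon^4).
\]
The function $W$ is a close relative of the scalar curvature of $\mathrm{SU}(2^N)/L$. For Einstein metrics on such quotients, see \cite{Fang}.

\begin{lem}\label{lem:W}
Under the hypotheses on $N$ and $\tau$ in Theorem \ref{thm:qubits}, we have $A>4$. Moreover $W$ has a nondegenerate local minimum $q_0\in\mathcal T$ that is invariant under qubit permutations.
\end{lem}

\begin{proof}
\emph{The constants.} Take $N\ge6$. Since $m\le N\kappa$, equation \eqref{eq:const} gives $2\le\lambda\le2+9N\kappa$. Since $\tau\le2$ and $\Theta_0+\lambda\ge6N+1$, equations \eqref{eq:const} and \eqref{eq:AB} give
\begin{equation}\label{eq:Abound}
A\ge\tfrac\tau2(\Theta_0+\lambda)-\lambda\ge3c-2>4,\qquad \frac BA\le2+\frac{4+18N\kappa}{3c-2}.
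\end{equation}

\emph{The function $W$.} Now let $a,b,c$ denote nonidentity Pauli words, with weights $|a|$, and put $\rho_a=|a|\kappa$. Call $(a,b,c)$ a \emph{triple} if $a$ and $b$ anticommute and $c\propto ab$. The squared structure constant of $\su(2^N)$ is $\gamma=\kappa/2$ on triples and zero otherwise. A word $a$ anticommutes with $1/\gamma$ words, of which $2|a|$ are one-body. If one member of a triple is one-body, the other two have the same support.

The bracket $\mu_{\epsilon,q}$ corresponds to a diagonal inverse metric with entries $p_a=1$ on $\ml$ and $p_a=\epsilon^2e^{q_a}$ on $\mpp$. Here $q_a$ depends only on the support of $a$. We have $C_{abc}^2=\gamma p_ap_b/p_c$ on triples, and $\Theta_K=\sum p_a$. The matrices $M_1$ and $M_3$ are diagonal, with entries $\rho_a$ and $2\rho_a$ on $\mpp$ at $\epsilon=0$. Only triples lying entirely in $\mpp$ contribute to $\Theta$, $M_1$ and $M_3$ at order $\epsilon^2$. Write $\sum'$ for the sum over these triples.

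A nonzero term of $T$ has the form $\pm\gamma^2p_ap_{a'}p_bp_{b'}/(p_cp_{c'})$. It is $O(\epsilon^4)$ unless one of $a,a',b,b'$ is one-body. If $a'$ is one-body, then $p_b=p_{c'}$ and $p_{b'}=p_c$, so the term is $\pm\gamma^2p_a$. For a given $a$ in $\mpp$ there are $3N$ choices of $a'$ and at most $4^{N-1}$ choices of $b$, and these determine the term. The other three placements are equivalent. So the $\epsilon^2$ coefficient of $T$ is $\sum\theta_ae^{q_a}$, with $|\theta_a|\le12N4^{N-1}\gamma^2=3N\kappa$. Altogether,
\begin{equation}\label{eq:W}
\frac{W(q)}A=\gamma{\sum}'\Big(1+\frac{4\rho_a+4\rho_c}A\Big)e^{q_a+q_b-q_c}-\sum_{a\in\mpp}\frac{B-\theta_a}A\,e^{q_a}.
\end{equation}

\emph{Convexity.} Let $x\in\mathcal T$, extended by zero to the identity and the one-body words. Then $\sum x_a=0$. The matrix of commutation signs of the Pauli words is a Hadamard matrix of order $4^N$, so it has norm $2^N$. Any two positions in a triple run over all anticommuting pairs. Hence
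\[
\gamma\sum_{\text{triples}}(x_a+x_b-x_c)^2=3|x|^2-2\gamma\sum_{ab=-ba}x_ax_b\ge(3-2^{1-N})|x|^2 .
\]
The triples containing a one-body word contribute $4\sum\rho_ax_a^2\le4N\kappa|x|^2$ to the left side.

On the ball $|q|\le3r$ we have $|q_a|\le r$, because each support is shared by at least nine words. On this ball the Hessian of $W/A$ is therefore at least
\[
\sigma=e^{-3r}\big(3-2^{1-N}-4N\kappa\big)-e^r\,\frac{B+3N\kappa}A .
\]

\emph{The gradient at zero.} A word $a$ in $\mpp$ occupies each position in $(1-2\rho_a)/\gamma$ of the triples in $\sum'$. So the derivative of \eqref{eq:W} with respect to $q_a$ at $q=0$ differs from the constant $1-B/A$ by at most $(2+19/A)N\kappa$. Constants are orthogonal to $\mathcal T$. The gradient along $\mathcal T$ thus has norm at most
\[
G=(2+19/A)\,4N2^{-N}.
\]

If $3r\sigma>G$, then $W$ is strictly convex on the ball and increases outward at its boundary. Its minimizer is then interior, nondegenerate and unique, and hence permutation invariant.

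For $c>2$, the bound on $B/A$ in \eqref{eq:Abound} tends to $6c/(3c-2)<3$. So a small fixed $r$ keeps $\sigma$ bounded below by a positive number for large $N$, while $G\to0$. For $c=4$ and $N\ge14$ we have $A\ge10$ and $B/A<2.401$. Taking $r=0.03$ gives $\sigma>0.25$, and then $3r\sigma>0.0225>0.014>G$.
\end{proof}

\subsection{The initial state}
Let $\bJ_\ml$ be the component of $\bJ$ in $\ml$. On $\ml$ we have $2M_1+M_3=2+\kappa$ at $\mu_0$. By \eqref{eq:F}, at $z=z_0$ and $\delta=\eta=0$,
\begin{equation}\label{eq:source}
\partial_\eta\cF=-s_0^2\,h\,|\bJ_\ml|^2,\qquad h=3(2k_*-\Theta_0)-4-2\kappa .
\end{equation}
The constant $h$ is positive. In case (O) with $\tau=0$, we have $h=3\lambda-4-2\kappa>0$. In case (Q) with $\tau\le2$ and $N\ge6$, equation \eqref{eq:const} gives $2k_*-\Theta_0\ge2-2\kappa-3N\kappa$, so $h\ge2-8\kappa-9N\kappa>0$. The source therefore rewards a large $|\bJ_\ml|$.

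\begin{lem}\label{lem:state}
The maximizers of $|\bJ_\ml|^2$ on $\C P^{n-1}$ form a single $L$-orbit $\mathcal O$. It is $\{\psi^T\psi=0\}$ in case \textup{(O)}, and the set of product states in case \textup{(Q)}. Every smooth $L$-invariant function that is sufficiently $C^2$-close to $|\bJ_\ml|^2$ has exactly the same maximizers.
\end{lem}

\begin{proof}
In case (O), $|\bJ_\ml|^2=n(1-|\psi^T\psi|^2)$. The quadric $\psi^T\psi=0$ is smooth, so the Hessian normal to it is negative definite. It is the $\mathrm{SO}(n)$-orbit of $(1,i,0,\dots,0)/\sqrt2$.

In case (Q), $|\bJ_\ml|^2=2\sum_i|r_i|^2$, where the $r_i$ are the Bloch vectors. This is maximal exactly on product states. Let $\ket S$ be the basis state with ones on $S$. Along the normal directions $\ket{0\cdots0}+\sum_{|S|\ge2}x_S\ket S$ we have $\sum|r_i|^2=N-4\sum|S||x_S|^2+O(|x|^4)$. Again the normal Hessian is negative definite.

Each of the two displayed base points spans a simple eigenspace of some element of $L$. That element fixes no nonzero tangent vector to $\C P^{n-1}$ at the base point. So every $L$-invariant function is critical, and constant, along $\mathcal O$. A $C^2$-small invariant perturbation keeps the normal Hessian negative definite in a fixed tube around $\mathcal O$, and keeps the values outside the tube below the value on $\mathcal O$.
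\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{thm:all} and \ref{thm:qubits}]
Use case (O) with $\tau=0$ for the first theorem, and case (Q) for the second. Let $\mathcal B$ be a small closed ball about $q_0$ on which $W$ has positive definite Hessian. In case (O), let $\mathcal B=\{0\}$. Throughout, $\delta$ and $\eta$ are small.

\emph{Step 1.} By Lemma \ref{lem:pos} and compactness, there is a fixed closed ball $Z$ about $z_0$ on which $\cF$ has positive definite Hessian in $z$, for all $q\in\mathcal B$ and all $\psi$. Its minimizer is unique and interior. By the implicit function theorem it is analytic in $(q,\psi,\delta,\eta)$.

Let $\cG$ be the minimum value. By (P2) and (P3), $\cG$ is even in $\delta$ and independent of $q$ at $\delta=0$. So
\[
\cG=\cG_0(\psi,\eta)+\delta^2\cG_1(q,\psi,\delta,\eta)
\]
with $\cG_1$ analytic.

At $\eta=0$, uniqueness makes the minimizer $L$-invariant, which forces $v=w=0$. On that locus $\cF$ is a function of $\delta^2$. Differentiating the minimum value in $\delta^2$ gives
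\[
\cG_1(q,\psi,0,0)=s_0^{2-\alpha}W(q).
\]

\emph{Step 2.} By Lemma \ref{lem:W}, $\cG_1$ has a unique minimizer $q$ in $\mathcal B$, which is interior and analytic in $(\psi,\delta,\eta)$. (In case (O) there is nothing to do.) For $\delta>0$ we have now found, for each $\psi$, the unique minimizer of $\cF$ on $Z\times\mathcal B$.

At $\eta=0$ this minimizer is independent of $\psi$, and hence $\hat L$-invariant. Thus $u=v=w=0$, and $q_a$ depends only on the weight of $a$. Call this metric $g_0$. Its eigenvalues are $(ks)^{-1}$ on $\ml$ and $(ks)^{\alpha-1}e^{-q_a}$ on $\mpp$. Their ratios are comparable to $k^\alpha\ge k$.

\emph{Step 3.} The minimum value over $Z\times\mathcal B$ has the form $\mathcal H_0(\delta)+\eta\mathcal H_1(\psi,\delta,\eta)$, with $\mathcal H_1$ analytic and $L$-invariant. By \eqref{eq:source},
\[
\mathcal H_1(\psi,0,0)=-s_0^2h|\bJ_\ml|^2 .
\]
By Lemma \ref{lem:state}, for $\eta>0$ its minimizers are exactly the points of $\mathcal O$.

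So the minimizers of $\cF$ on $Z\times\mathcal B\times\C P^{n-1}$ form one $L$-orbit, and they lie in the interior. By Lemma \ref{lem:slice}, the conjugates of the interior of $Z\times\mathcal B$ form an open set $\mathcal U\subset\cM$. The minimizers of $F^\tau$ on $\mathcal U\times S^{2n-1}$ therefore form one $\mathrm U(n)$-orbit. The same argument at $\eta=0$ shows that $g_0$ is a strict local minimum.

The coordinates of $g$ and $g_0$ differ by $O(\eta)$, uniformly in $\delta$. By \eqref{eq:chart}, $e^{-C\eta}g_0\le g\le e^{C\eta}g_0$. This proves Theorem \ref{thm:qubits}.

\emph{Step 4.} In case (O), let $n=p_1\cdots p_l$ with all $p_i\ge2$, and use the standard identification $\mathbb R^n=\bigotimes\mathbb R^{p_i}$. For each factor choose an orthogonal basis of the Hermitian matrices consisting of the identity, real symmetric matrices and imaginary antisymmetric matrices. Every tensor product of these is either real symmetric or imaginary antisymmetric. Apart from the identity, each such product multiplied by $i$ lies in $\mpp$ or in $\ml$, and so is a principal axis of $g_0$.

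Finally, $\mathcal O$ contains $(1,i,0,\dots,0)/\sqrt2$. This is the product of $(\ket0+i\ket1)/\sqrt2$ in the last factor with $\ket0$ in all the others. This proves Theorem \ref{thm:all}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:slow}]
The covariance of $iH$ is proportional to $P=g^{-1}$, which is nondegenerate. By \eqref{eq:chart},
\[
\E\tr(H-H_1)^2=\tr P_{\mpp\mpp}/\tr P=O(\epsilon^2)=O(1/k).
\]
Duhamel's formula bounds the distance between the two evolved states by $|t|\,\|H-H_1\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:resist}]
Such a sequence has $u=v=w=0$, bounded $q$ and $\epsilon\to0$ in the coordinates \eqref{eq:chart}. Since $s\,\partial\epsilon/\partial s=-\alpha\epsilon/2$, stationarity in $s$ reads
\[
s\big(\Theta_0^2+2Q_0+o(1)\big)=2\Theta_0+o(1).
\]
So $s\to s_0$, and the second derivative of $\cF$ in any direction $v$ tends to $2s_0^2\cL_2(v)$, with $A=-\lambda$.

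Take $v$ supported on $\mpp_{\{1,2\}}=\mathbb R^3\otimes\mathbb R^3$, of the form (traceless symmetric)$\,\otimes\,1$. This has spin two on the first qubit, so $\omega=3\kappa$. Also $\rho=2\kappa$ there. By \eqref{eq:hess},
\[
\cL_2(v)=3\kappa\big(2+\tfrac{37}2\kappa-\lambda\big)|v|^2 .
\]
Now $m/\kappa=\sum|a|^2/\sum|a|$, summed over the words of weight at least two. This equals $13/5$ for $N=3$. For $N\ge4$ it is at least the same ratio over all words, which is $(3N+1)/4>13/5$. Since $\kappa\le\frac1{16}$, equation \eqref{eq:const} gives
\[
\lambda-2\ge8(1-\kappa)m\ge\tfrac{39}2\kappa .
\]
Hence $\cL_2(v)<0$, a contradiction.
\end{proof}

\section{Conclusions and outlook}

The joint emergence of a tensor structure in the metric and the state is not an accident of dimensions $4$ and $8$. For $F_{24}$ it occurs in every composite dimension. With a curvature term, the metric determines its $N$ qubits and penalizes every interaction between them, and the source picks out their product states. The mechanism is simple: the leading source term is a negative multiple of the purity of the state relative to the cheap operators.

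Several things are not proved here. Our minima are local, and we do not estimate their basins of attraction or the constants $k_0$ and $\eta_0$. In particular they need not be the minima reached in \cite{SIU}, where descent began near the Killing form at moderate $k$. Proposition \ref{prop:resist} concerns one family of metrics, so it parallels the resistance seen there without accounting for all of it. For $k_J\ne0$ we claim exact factorization only for the state. The rigid qubit structure of Theorem \ref{thm:qubits} remains open for $3\le N\le13$.

The largest gap is spatial structure. Our penalty metrics have a single cliff, between one-body terms and all the rest. They do not prefer two-body terms to three-body terms by a large factor, and they select no interaction graph. A natural next step is to replace $\ml\subset\su(n)$ by a longer filtration. The limiting bracket would then retain some interactions, and its stability could be tested in the same way.

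\end{document}
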